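\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[unicode]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bSu}{\mathbf{\Sigma}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Infinitely many maximal green sequences]{Irrational laminations and quivers with \\ infinitely many maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quivers of finite or affine cluster type and acyclic quivers with at most three vertices have only finitely many maximal green sequences, by results of Brüstle--Dupont--Pérotin and Brüstle--Hermes--Igusa--Todorov. We show that finiteness fails in general, already for quivers of finite mutation type. For each $g\geq 1$ there is an unpunctured marked surface of genus $g$ with a triangulation whose quiver has maximal green sequences of arbitrarily large length, and the same holds for a closed torus with punctures. It follows that there are gentle algebras with infinitely many finite maximal chains of torsion classes. The sequences come from paths of laminations which consist of arcs at all times, but pass closer and closer to an irrational lamination.
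\end{abstract}
\maketitle

{\small\tableofcontents}

\section{Introduction}
Let $Q$ be a finite quiver without loops or $2$-cycles. Along a sequence of mutations each vertex carries a $c$-vector, and the vertex is called green or red according to the sign of this vector. A \emph{maximal green sequence} of $Q$, in the sense of Keller~\cite{Ke11}, is a finite sequence of mutations at green vertices after which all vertices are red. Since $Q$ has finitely many vertices, it has infinitely many maximal green sequences if and only if their lengths are unbounded. For a marked surface $\bSu$ and an ideal triangulation $T$ of $\bSu$, we write $Q(T)$ for the quiver of Fomin--Shapiro--Thurston~\cite{FST08}.

\subsection{Main Result}
The problem of whether a quiver can have infinitely many maximal green sequences goes back to the work of Brüstle, Dupont and Pérotin~\cite{BDP14}, who excluded this in several cases. We prove that it can.

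\begin{Thm}\label{thm:main}
\begin{itemize}
\item[(a)] There is a closed torus with punctures which has a triangulation $T$ such that $Q(T)$ has infinitely many maximal green sequences.
\item[(b)] For each $g\geq 1$ there is an unpunctured marked surface of genus $g$, with non-empty boundary, which has a triangulation $T$ such that $Q(T)$ has infinitely many maximal green sequences.
\end{itemize}
\end{Thm}

In the situation of Part~(b), the Jacobian algebra $A(T)$ of the standard non-degenerate potential on $Q(T)$ is finite-dimensional and gentle~\cite{ABCP10,LF09}. For a finite-dimensional Jacobian algebra of a non-degenerate potential, the maximal green sequences of the quiver correspond bijectively, and with the same lengths, to the finite maximal chains in the lattice of torsion classes, see~\cite{DK20}. We therefore obtain the following.

\begin{Cor}\label{cor:gentle}
There is a finite-dimensional gentle algebra, in particular a tame algebra, whose lattice of torsion classes contains finite maximal chains of arbitrarily large length.
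\end{Cor}

\subsection{Earlier work}
Finiteness was proved in~\cite{BDP14} for quivers of finite cluster type, for acyclic quivers of affine type, and for acyclic quivers with at most three vertices. Brüstle, Hermes, Igusa and Todorov~\cite{BHIT17} extended it to all quivers which are mutation equivalent to an acyclic quiver of affine type. These are the closest earlier results. To our knowledge, no quiver with infinitely many maximal green sequences was known, and the problem was also open for quivers from surfaces. For the latter, the \emph{existence} of a maximal green sequence is settled, see~\cite{ACCERV13,Mi17}.

Theorem~\ref{thm:main} shows that the result of~\cite{BHIT17} extends neither to quivers of finite mutation type nor to tame Jacobian algebras. Our quivers are large, and we have not tried to minimize them. We do not settle the problem for wild acyclic quivers.

\subsection{Laminations and $\tau$-regular components}
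Our starting point is the work of Geiß, Labardini-Fragoso and Wilson~\cite{GLW}. For a surface with non-empty boundary and any tagged triangulation $T$, they identify the laminations with the decorated, generically $\tau$-regular components of $A(T)$, in such a way that dual shear coordinates become $g$-vectors. Arcs give the rigid components, and closed curves give the one-parameter families. So one can move around in the space of $g$-vectors by drawing laminations, without describing any module.

We apply this idea to paths. A maximal green sequence can be pictured as a path of laminations with real weights which crosses each wall in the positive direction and never acquires a closed curve. The obvious way to make such a path long is to twist many times around a closed curve. As the Kronecker quiver shows, this leads to a dead end. We let the path approach an \emph{irrational} lamination instead. The theorem of~\cite{GLW} serves as our guide, but the proofs below do not depend on it, since we compute all signs directly.

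\subsection{Proof strategy for the main result}
We place finitely many disjoint slits on a flat torus. If every line of slope $s$ is stopped by a slit, the segments of slope $s$ between the slits form a lamination which consists of arcs, and for almost all $s$ these arcs form a triangulation. For fixed slits and $s$ running from $-\infty$ to $\infty$, this produces a maximal green sequence. This mechanism is known: it is the rotation of a quadratic differential with finitely many saddle connections, see Gaiotto--Moore--Neitzke~\cite{GMN13}, Alim et al.~\cite{ACCERV13} and Bridgeland--Smith~\cite{BS15}. The blocking condition is the finite horizon condition from the theory of periodic billiards.

The new ingredient is that the slits move while $s$ grows. In Section~\ref{sec:sweeps} we show that one still gets a maximal green sequence, provided that the endpoints move vertically and any two of them are aligned only once. In Section~\ref{sec:construction} we let the slits become nearly invisible as $s$ approaches the slope $0$, which is irrational for our torus. Two requirements now compete. The slits must stay large enough to block all closed geodesics, and they must shrink so slowly that no two endpoints are aligned twice. Both can be met if the slits are centred at a subset of $\ZZ[(1+\sqrt5)/2]$ which meets every lattice line, but has no differences of small norm. Such a set is constructed in Lemma~\ref{lem:sparse}.

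We were encouraged by an analogy with the arbitrarily long positive factorizations in mapping class groups found in~\cite{DKP15}. Our construction is of a different kind.

\section{Green sequences and preliminary results}\label{sec:green}
\subsection{Basic definitions}
For a quiver $Q$ without loops or $2$-cycles, let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$, and write $[b]_+=\max(b,0)$. The initial $c$-vectors $(\bc_j)_{j\in Q_0}$ are the standard basis vectors of $\ZZ^{Q_0}$. By sign coherence~\cite{DWZ10}, after any sequence of mutations each $c$-vector is non-zero, and has either only non-negative or only non-positive entries. The vertex is \emph{green} in the first case and \emph{red} in the second. A mutation at a green vertex $k$ acts by
\begin{equation}\label{eq:cvec}
\bc'_k=-\bc_k,\qquad \bc'_j=\bc_j+[b_{kj}]_+\bc_k\quad (j\neq k).
\end{equation}
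Some authors use the convention which results from replacing $Q$ by its opposite. For a triangulated surface this means passing to the mirror image, so Theorem~\ref{thm:main} is not affected.

\begin{Def}
A \emph{weighted quiver} is a pair $(Q,\eta)$ with $\eta\in\RR^{Q_0}$. If $\eta_k>0$, the \emph{positive mutation} at $k$ replaces $Q$ by $\mu_k(Q)$, and $\eta$ by the vector $\eta'$ with
\[
\eta'_k=-\eta_k,\qquad \eta'_j=\eta_j+[b_{kj}]_+\eta_k\quad (j\neq k).
\]
\end{Def}

The following standard observation allows us to follow one number per vertex.

\begin{Lem}\label{lem:criterion}
Let $(Q,\eta)$ be a weighted quiver all of whose weights are positive. A finite sequence of vertices is a maximal green sequence of $Q$ if and only if it defines a sequence of positive mutations, starting at $(Q,\eta)$, after which all weights are negative.
\end{Lem}

\begin{proof}
Suppose that at some stage the weight of each vertex $j$ is the scalar product of the initial vector $\eta$ with $\bc_j$, as it is at the beginning. By sign coherence, the green vertices are then those of positive weight and the red vertices are those of negative weight. By~\eqref{eq:cvec}, the assumption is preserved by a mutation at a green vertex. The claim follows by induction.
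\end{proof}

\subsection{Rotation and restriction}
The \emph{$c$-vector sequence} of a maximal green sequence lists, in order, the $c$-vector of each mutated vertex just before its mutation. We need two known results.

\begin{Thm}\label{thm:known}
Let $(k_1,\ldots,k_m)$ be a maximal green sequence of $Q$.
\begin{itemize}
\item[(a)] \textup{(Rotation Lemma~\cite{BHIT17})} There is a vertex $k'$ such that $(k_2,\ldots,k_m,k')$ is a maximal green sequence of $\mu_{k_1}(Q)$.
\item[(b)] \textup{(\cite{Mu16}, see also~\cite{GMS18})} Let $Q'$ be a full subquiver of $Q$. Those terms of the $c$-vector sequence which are supported on $Q'$ form the $c$-vector sequence of a maximal green sequence of $Q'$.
\end{itemize}
\end{Thm}

\begin{Lem}\label{lem:middle}
Let $(k_1,\ldots,k_m)$ be a maximal green sequence of $Q$ and $0\leq p\leq q\leq m$. Let $Q'$ be a full subquiver of $\mu_{k_p}\cdots\mu_{k_1}(Q)$ which contains $k_{p+1},\ldots,k_q$. Then $Q'$ has a maximal green sequence of length at least $q-p$.
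\end{Lem}

\begin{proof}
After applying Theorem~\ref{thm:known}~(a) $p$ times, we may assume that $p=0$. By~\eqref{eq:cvec}, the $c$-vectors of the vertices of $Q'$ remain supported on $Q'$ as long as we mutate only at vertices of $Q'$. So the first $q$ terms of the $c$-vector sequence are supported on $Q'$, and Theorem~\ref{thm:known}~(b) applies.
\end{proof}

\subsection{Triangulations and coverings}
Let $T$ be an ideal triangulation of an oriented marked surface, without self-folded triangles. The vertices of $Q(T)$ are the arcs of $T$. In each triangle we draw an arrow from each side to the next side in clockwise order, whenever both are arcs. Thus, arrows correspond to corners, and consecutive corners at a marked point give composable arrows. Finally, all $2$-cycles are deleted.

\begin{Lem}\label{lem:2cycle}
If there are arrows $e\to f$ and $f\to e$ before the deletion of $2$-cycles, then $e$ and $f$ end at a puncture of valency two.
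\end{Lem}

\begin{proof}
The two arrows lie in different triangles $\Delta$ and $\Delta'$, and these are the two triangles which contain $e$, as well as the two which contain $f$. Let $q$ be the marked point at the corner $e\to f$ of $\Delta$. The next corner at $q$ gives the arrow of $\Delta'$ which starts at $f$, namely $f\to e$. The corner after that gives the arrow of $\Delta$ which starts at $e$, so it is the first corner again.
\end{proof}

\begin{Lem}\label{lem:cover}
Let $T$ be a triangulation of an unpunctured marked surface $\bSu$, and let $\widetilde{T}$ be its lift to a connected covering of $\bSu$ of degree $d$. If $Q(T)$ has a maximal green sequence of length $m$, then $Q(\widetilde{T})$ has one of length $dm$.
\end{Lem}

\begin{proof}
Without punctures there are no self-folded triangles, mutations are flips~\cite{FST08}, and by Lemma~\ref{lem:2cycle} no arrows are ever deleted. So the positive mutation at an arc $e$ flips $e$, changes the sign of $\eta_e$, and adds $\eta_e$ to the weight of the successor of $e$ in each of the two adjacent triangles, if this successor is an arc.

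Give each arc of the covering the weight of its image. No two lifts of $e$ lie in a common triangle. Hence we can perform the positive mutations at the $d$ lifts of $e$ one after the other. By the local description just given, the result is the lift of the mutated weighted triangulation. Now start with all weights equal to $1$, and use Lemma~\ref{lem:criterion} on both surfaces.
\end{proof}

\section{Moving slits on a torus}\label{sec:sweeps}
\subsection{Basic definitions}
We use coordinates $(x,y)$ on $\RR^2$ and fix a lattice $\Lambda\subset\RR^2$. For $s\in\RR$ we call
\[
\theta_s(x,y):=y-sx
\]
the \emph{height} of $(x,y)$ at time $s$. Its level sets are the lines of slope $s$. The words ``above'' and ``below'' refer to $\theta_s$, whereas ``left'' and ``right'' refer to $x$.

A \emph{slit} is a compact line segment of positive length, and its endpoints are its \emph{tips}. A line \emph{crosses} a slit if it meets the relative interior of the slit transversally. Two tips are \emph{equivalent} if they differ by an element of $\Lambda$.

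\begin{Def}\label{def:sweep}
A \emph{sweep} consists of a $\Lambda$-invariant set of pairwise disjoint slits for each $s\in\RR$, with finitely many and at least two $\Lambda$-orbits. We require that the tips move continuously and $\Lambda$-equivariantly with $s$, that they stand still for $s\leq -1$ and for $s\geq 1$, and that the following conditions hold.
\begin{itemize}
\item[(S1)] The $x$-coordinate of each tip is constant, and different tips have different $x$-coordinates.
\item[(S2)] At each time $s$, every line of slope $s$ and every vertical line crosses a slit.
\item[(S3)] Any two different tips have the same height at most once.
\item[(S4)] At each time, the unordered pairs of inequivalent tips of the same height form at most one $\Lambda$-orbit.
\end{itemize}
\end{Def}

Let $z,z'$ be tips with $x(z)<x(z')$. Since the tips stand still for $\abs{s}\geq 1$, the tip $z'$ is above $z$ for $s\ll 0$ and below $z$ for $s\gg 0$. So by (S3) they have the same height exactly once, and $z'$ is above $z$ before this time and below $z$ after it.

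For the rest of this section we fix a sweep. Remove from a line of slope $s$ the points at which it crosses slits at time $s$. We call the connected components of what remains the \emph{leaves} at time $s$. A time is \emph{special} if some leaf contains two different tips. This includes the times at which some slit has slope $s$.

\begin{Lem}\label{lem:finite}
The lengths of the leaves are bounded independently of $s$, and there are only finitely many special times. At a special time, the leaves which contain more than one tip form a single $\Lambda$-orbit, and each of them contains exactly two tips.
\end{Lem}

\begin{proof}
Suppose that there are leaves at times $s_i$ whose lengths tend to infinity. After translating by $\Lambda$ and passing to a subsequence, we may assume that $s_i$ converges to some $s\in[-\infty,\infty]$, and that the leaves converge to a full line of slope $s$, which is vertical if $s=\pm\infty$. The slits converge as well. By (S2) the limit line crosses a slit. This is an open condition, so almost all of our leaves cross a slit, which is absurd.

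Modulo $\Lambda$, only finitely many pairs of tips ever come within a given distance of each other. By (S3) each pair has the same height only once. So there are finitely many special times.

If a leaf contained two tips $z$ and $z+\lambda$ with $0\neq\lambda\in\Lambda$, then the translates of $[z,z+\lambda]$ by $\ZZ\lambda$ would cover a line which crosses no slit. Hence the tips on a leaf are pairwise inequivalent, and the last claim follows from (S4).
\end{proof}

\subsection{Strips and triangulations}\label{ssec:strips}
Let $s$ be a time which is not special. Remove from $\RR^2$ the slits and all leaves which contain a tip. The connected components of the rest are the \emph{strips}. A strip $e$ is an open trapezoid which is a union of leaves. Its left and right sides lie on slits. Its closed lower side contains exactly one tip $z^-(e)$, and its closed upper side contains exactly one tip $z^+(e)$. The \emph{width} of $e$ is $\theta_s(z^+(e))-\theta_s(z^-(e))>0$, and the \emph{weight} of $e$ is
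\begin{equation}\label{eq:weight}
\eta_e:=x(z^+(e))-x(z^-(e)).
\end{equation}
By (S1) the weight is non-zero.

A tip $z$ divides its leaf into a \emph{left ray} and a \emph{right ray}, and exactly three strips are adjacent to $z$. If $z$ is the upper end of its slit, one of them lies above $z$, and the other two lie below $z$ on the two sides of the slit. If $z$ is the lower end, the picture is upside down.

These three strips are pairwise inequivalent modulo $\Lambda$. Indeed, two strips which are adjacent along the left ray have their left sides on the same slit, and similarly for the right ray. The remaining two strips have the same $z^+$ or the same $z^-$. In each case, a translation taking one strip to the other would fix a slit or a tip.

Pass to the torus $\RR^2/\Lambda$ and choose one leaf in each strip. Cutting along these leaves and along the slits produces one hexagon for each tip, whose sides lie alternately on leaves and on slits. Now collapse each slit to a puncture. The hexagons become triangles, and the chosen leaves become the arcs of an ideal triangulation $T(s)$ of a closed torus with punctures. By the previous paragraph $T(s)$ has no self-folded triangles. The arcs of $T(s)$, with the widths as multiplicities, form the lamination at time $s$.

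We obtain a weighted quiver $(Q(s),\eta(s))$ with $Q(s):=Q(T(s))$. Its vertices are the strips modulo $\Lambda$. Before $2$-cycles are deleted, each tip modulo $\Lambda$ contributes the $3$-cycle which runs clockwise through its three strips.

On an interval without special times, the strips vary continuously and keep their tips. By (S1), the weighted quiver is constant on such an interval.

\subsection{Behaviour at a special time}

\begin{Prop}\label{prp:special}
When $s$ increases past a special time, $(Q(s),\eta(s))$ changes, up to a relabelling of the mutated vertices, by one or two positive mutations. These take place at the strips whose width tends to zero.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:finite}, modulo $\Lambda$ there is a unique leaf $\ell$ at the special time which contains two tips $z,z'$, say with
\[
m:=x(z')-x(z)>0.
\]
Shortly before the special time $z'$ is above $z$, and shortly afterwards it is below $z$. Strips can appear, disappear or change their tips only along the translates of $\ell$.

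Let $A$ and $B$ be the strips which lie immediately above and below the midpoint of $[z,z']$ at the special time. They have positive width, and they persist. The lower tip of $A$ is the higher one of $z,z'$, and the upper tip of $B$ is the lower one. So $z^-(A)$ changes from $z'$ to $z$, and $z^+(B)$ changes from $z$ to $z'$. By~\eqref{eq:weight},
\begin{equation}\label{eq:change}
\text{each of these two changes adds $m$ to the weight of the strip concerned.}
\end{equation}
If $A$ and $B$ agree modulo $\Lambda$, their common weight grows by $2m$. All other persisting strips keep their tips.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\draw[very thick] (-1.2,-1)--(-1.2,1.4) (3.2,-1)--(3.2,1.4);
\draw[very thick] (0,-1)--(0,0) (2,0.45)--(2,1.4);
\draw[dashed] (-1.2,0)--(3.2,0) (-1.2,0.45)--(3.2,0.45);
\fill (0,0) circle (2pt) node[below right]{$z$};
\fill (2,0.45) circle (2pt) node[above left]{$z'$};
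\node at (1,0.22){$e$};
\node at (0.3,0.95){$A$}; \node at (1.7,-0.55){$B$};
\node at (-0.6,-0.55){$C$}; \node at (2.6,0.95){$D$};
\end{scope}
\node at (4.2,0.2){$\longrightarrow$};
\begin{scope}[xshift=6.4cm]
\draw[very thick] (-1.2,-1)--(-1.2,1.4) (3.2,-1)--(3.2,1.4);
\draw[very thick] (0,-1)--(0,0.45) (2,0)--(2,1.4);
\draw[dashed] (-1.2,0.45)--(2,0.45) (0,0)--(3.2,0);
\fill (0,0.45) circle (2pt) node[above]{$z$};
\fill (2,0) circle (2pt) node[below]{$z'$};
\node at (1,0.22){$e'$};
\node at (0.9,0.95){$A$}; \node at (1.1,-0.55){$B$};
\node at (-0.6,-0.4){$C$}; \node at (2.6,0.8){$D$};
\end{scope}
\end{tikzpicture}
\caption{Case 1, when $z$ is an upper end and $z'$ a lower end. Leaves are drawn horizontally.}
\label{fig:flip}
\end{figure}

\smallskip\noindent\textbf{Case 1.} \emph{The tips $z$ and $z'$ belong to different slits of the plane.} See Figure~\ref{fig:flip}. The following description holds regardless of whether the tips are upper or lower ends.

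Before the special time there is one thin strip $e$ along $\ell$. It lies above the right ray of $z$ and below the left ray of $z'$, so $\eta_e=m>0$. Afterwards there is one thin strip $e'$. It lies below the right ray of $z$ and above the left ray of $z'$, so $\eta_{e'}=-m$. Let $C$ be the strip at $z$ which is not adjacent to the right ray of $z$, and $D$ the strip at $z'$ which is not adjacent to the left ray of $z'$. Both persist. The $3$-cycles at $z$ and $z'$ are
\begin{align*}
&e\to B\to C\to e, && e\to A\to D\to e &&\text{before, and}\\
&A\to e'\to C\to A, && B\to e'\to D\to B &&\text{afterwards.}
\end{align*}
The other $3$-cycles do not change.

None of the four arrows at $e$ is deleted in $Q(s)$. Otherwise, by Lemma~\ref{lem:2cycle}, $e$ would end on a slit which has just one strip on each side. Then $z^-(e)=z$ and $z^+(e)=z'$ would be the two tips of this slit, contrary to our assumption.

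Thus, mutation at $e$ reverses these four arrows and adds arrows $C\to A$, $C\to B$, $D\to A$ and $D\to B$. Two of them cancel against $B\to C$ and $A\to D$. This gives the new quiver, with $e$ renamed $e'$. The arrows which start at $e$ end at $A$ and $B$, so by~\eqref{eq:change} the weights change as in a positive mutation at $e$.

\smallskip\noindent\textbf{Case 2.} \emph{The tips $z$ and $z'$ belong to the same slit.} Near the special time this slit has just one strip on each side. Call these $L,R$ before and $L',R'$ afterwards, where $L,L'$ are on the left. We have $\eta_L=\eta_R=m$ and $\eta_{L'}=\eta_{R'}=-m$. Before the special time, the two $3$-cycles are
\[
L\to A\to R\to L\qquad\text{and}\qquad R\to B\to L\to R.
\]
Here $A\neq B$ modulo $\Lambda$. Otherwise these two triangles would be glued along all their sides and would fill the surface, but there are at least four triangles. After deleting the $2$-cycle we are left with
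\[
L\to A\to R\to B\to L,
\]
and there are no other arrows at $L$ or $R$. In the same way, afterwards we have $L'\to A\to R'\to B\to L'$.

The positive mutation at $L$ adds $m$ to $\eta_A$, creates an arrow $B\to A$, and leaves $\eta_R$ unchanged. The subsequent positive mutation at $R$ adds $m$ to $\eta_B$ and creates an arrow $A\to B$. The two new arrows cancel, and the $4$-cycle has become $R\to A\to L\to B\to R$. Renaming $R$ as $L'$ and $L$ as $R'$, we obtain the new quiver, and by~\eqref{eq:change} also the new weights.
\end{proof}

\begin{Thm}\label{thm:sweep}
For each sweep, the mutations from Proposition~\ref{prp:special}, taken in the order of the special times, form a maximal green sequence of the quiver $Q(s)$ with $s\ll 0$.
\end{Thm}

\begin{proof}
There are finitely many such mutations by Lemma~\ref{lem:finite}. For $s\ll 0$ the tips stand still and the strips keep their tips. So for a strip $e$, the vector $v=z^+(e)-z^-(e)$ is constant, and $y(v)-s\,\eta_e=\theta_s(v)>0$ for all $s\ll 0$. Since $\eta_e\neq 0$, this forces $\eta_e>0$. In the same way, all weights are negative for $s\gg 0$. Now apply Lemma~\ref{lem:criterion}.
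\end{proof}

\section{Sweeps near an irrational lamination}\label{sec:construction}
\subsection{A sparse set which meets all rows}
Let $\varphi=(1+\sqrt5)/2$ and $\cO=\ZZ[\varphi]$. We regard $\cO$ as a lattice in $\RR^2$ by sending $w$ to $(w_1,w_2)$, where $w_1=w$ and $w_2$ is the Galois conjugate of $w$. This lattice has covolume $\sqrt5$. The norm $w_1w_2$ of a non-zero element is a non-zero integer. In particular, $\cO$ contains no non-zero horizontal or vertical vector.

A \emph{row} is a set $v+\ZZ w$ with $v,w\in\cO$, where $w$ is a primitive vector of the lattice $\cO$.

\begin{Lem}\label{lem:sparse}
There are an integer $N\geq 2$ and a subset $P\subset\cO$, invariant under translation by $N\cO$, with the following properties.
\begin{itemize}
\item[(P1)] If $w$ is the difference of two distinct elements of $P$, then $\abs{w_1w_2}>32$.
\item[(P2)] $P$ meets every row.
\end{itemize}
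\end{Lem}

\begin{proof}
Let $U=\{w\in\cO\mid 0<\abs{w_1w_2}\leq 32\}$. There are finitely many ideals of bounded norm, and the units of $\cO$ are the elements $\pm\varphi^i$. So $U$ consists of finitely many orbits under multiplication by powers of $\varphi$, say $r$.

Let $N=F_j$ be a Fibonacci number with $N^2>32$. The identities $\varphi^j=F_j\varphi+F_{j-1}$ and $F_{j-1}F_{j+1}-F_j^2=(-1)^j$ give $\varphi^{4j}\equiv 1$ modulo $N$. Hence the image $\overline{U}$ of $U$ in $G:=\cO/N\cO$ has at most $u:=4jr$ elements. Non-zero elements of $N\cO$ have norm at least $N^2$ in absolute value, so $0\notin\overline{U}$.

Mark each element of $G$ independently with probability $1/(2u)$. Let $\overline{P}$ be the set of marked elements $a$ such that no element of $a+\overline{U}$ is marked, and let $P$ be its preimage in $\cO$. Then (P1) holds. Indeed, a non-zero difference of elements of $P$ does not map into $\overline{U}$, so it is not in $U$.

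A given $a\in G$ lies in $\overline{P}$ with probability at least $\frac{1}{2u}\left(1-\frac{u}{2u}\right)=\frac1{4u}$. This event depends only on the marks in $a+V$, where $V=\overline{U}\cup\{0\}$, and $a+V$ meets $a'+V$ for at most $(u+1)^2$ elements $a'$. The image of a row in $G$ has exactly $N$ elements. Among them we can choose, one at a time, at least $N/(u+1)^2$ elements $a$ for which the sets $a+V$ are pairwise disjoint. The corresponding events are independent. The rows have at most $N^4$ different images in $G$, so (P2) fails with probability at most
\[
N^4\exp\left(-\frac{N}{4u(u+1)^2}\right).
\]
As $j\to\infty$, the number $N$ grows exponentially and $u$ grows linearly. So this bound is less than $1$ for large $j$.
\end{proof}

From now on we fix $N$ and $P$ as in Lemma~\ref{lem:sparse}, and set $\Lambda:=N\cO$ and $k:=\abs{P/\Lambda}$. By (P2) we have $k\geq N\geq 2$.

\subsection{Construction of the slits}
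For an integer $n\geq 1$ and $s\in\RR$, let $\bar{s}$ be the point of $[-1,1]$ nearest to $s$, and put
\[
h(s)=h_n(s):=\max\bigl(\sqrt{\abs{\bar s}},\,1/n\bigr).
\]
We have $1/n\leq h\leq 1$ and $\abs{\bar s}\leq h^2$. The function $h$ is Lipschitz, and its one-sided derivatives are at most $1/(2h)$ in absolute value.

For $p\in P$ and $\alpha\in\{-2,-1,1,2\}$ we choose a real number $\beta_{p,\alpha}$, which depends on $p$ only modulo $\Lambda$, such that
\[
-2<\beta_{p,\pm2}<-\tfrac32\qquad\text{and}\qquad \tfrac32<\beta_{p,\pm1}<2.
\]
These $4k$ parameters will be chosen generically, and independently of $n$, in Lemma~\ref{lem:generic}. Define
\[
z_{p,\alpha}(s):=p+\bigl(\alpha,\ \bar s\alpha+h(s)\beta_{p,\alpha}\bigr).
\]
The \emph{cluster} of $p$ consists of the two slits $[z_{p,-2},z_{p,-1}]$ and $[z_{p,2},z_{p,1}]$. The heights of its tips are
\begin{equation}\label{eq:height}
\theta_s(z_{p,\alpha}(s))=\theta_s(p)+(\bar s-s)\alpha+h(s)\beta_{p,\alpha}.
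\end{equation}
Let $\mathcal{S}_n$ be the resulting family of slits. For $\abs{s}\geq 1$ the slits stand still, and their positions do not depend on $n$.

\begin{Lem}\label{lem:disjoint}
The slits of $\mathcal{S}_n$ are pairwise disjoint at all times, and \textup{(S1)} holds.
\end{Lem}

\begin{proof}
The cluster of $p$ lies in the box $p+[-2,2]\times[-4,4]$. If the boxes of $p\neq p'$ met, then $w=p'-p$ would satisfy $\abs{w_1w_2}\leq 4\cdot 8$, contrary to (P1). The two slits of one cluster have disjoint projections to the $x$-axis.

The $x$-coordinate of $z_{p,\alpha}$ is the constant $p_1+\alpha$. If two tips in the clusters of $p\neq p'$ had the same $x$-coordinate, then $p'-p$ would be a rational integer of absolute value at most $4$. Its norm would be at most $16$, again contrary to (P1).
\end{proof}

\subsection{Closed curves are blocked}

\begin{Lem}\label{lem:horizon}
$\mathcal{S}_n$ satisfies \textup{(S2)}.
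\end{Lem}

\begin{proof}
The projection of $\Lambda$ to the $x$-axis is dense and the slits are not vertical. So every vertical line crosses a slit.

Fix $s\in\RR$. We claim that there is a closed interval $I$, of length greater than $\sqrt{5\abs{s}}$, such that for each $p\in P$ the heights of the interior points of one slit in the cluster of $p$ cover $\theta_s(p)+I$.

For $\abs{s}\leq 1$, by~\eqref{eq:height} we can take either slit and $I=[-\frac32h,\frac32h]$, which has length $3h>\sqrt{5\abs{s}}$. For $\abs{s}\geq 1$ put $t=\abs{s}-1$. Take the slit $[z_{p,-2},z_{p,-1}]$ if $s\leq -1$, and the slit $[z_{p,2},z_{p,1}]$ if $s\geq 1$. By~\eqref{eq:height} the interval $I=[-\frac32-2t,\frac32-t]$ will do, since its length is $2+\abs{s}\geq\sqrt{8\abs{s}}$. This proves the claim.

It remains to see that $\theta_s(P)+I=\RR$. If $s$ is not the slope of a vector in $\cO$, then $\theta_s(\Lambda)$ is dense in $\RR$, and we are done. Otherwise $s=w_2/w_1$ for a primitive $w\in\cO$. Then $\theta_s(v)=\det(w,v)/w_1$ is constant on the rows in direction $w$, and (P2) gives
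\[
\theta_s(P)=\theta_s(\cO)=\frac{\sqrt5}{\abs{w_1}}\,\ZZ.
\]
Since $\abs{s}=\abs{w_1w_2}/w_1^2\geq 1/w_1^2$, the gaps of this set have length at most $\sqrt{5\abs{s}}$.
\end{proof}

\subsection{Tips are aligned only once}

\begin{Lem}\label{lem:once}
If the four numbers $\beta_{p,\alpha}$ are pairwise distinct for each $p$, then $\mathcal{S}_n$ satisfies \textup{(S3)}.
\end{Lem}

\begin{proof}
Let $z=z_{p,\alpha}$ and $z'=z_{p',\alpha'}$ be tips with $x(z)<x(z')$, and let $\beta,\beta'$ be their parameters. Put
\[
f(s):=\theta_s(z'(s))-\theta_s(z(s)).
\]
It suffices to show that both one-sided derivatives of $f$ are negative at each zero of $f$. On $(-\infty,-1]$ and on $[1,\infty)$ the function $f$ is affine with slope $x(z)-x(z')<0$. On $[-1,1]$, with $w=p'-p$, we have
\[
f(s)=w_2-sw_1+(\beta'-\beta)h(s).
\]
If $p=p'$, this has no zero. So let $p\neq p'$, and let $s\in[-1,1]$ be a zero. Then
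\[
\abs{w_2}\leq\abs{s}\,\abs{w_1}+4h\leq h^2\abs{w_1}+4h.
\]
With $X:=h\abs{w_1}$, property (P1) gives $32<\abs{w_1w_2}\leq X^2+4X$. Hence $X>4$, that is,
\[
\abs{w_1}>4/h\geq 4.
\]
Since $x(z')-x(z)=w_1+\alpha'-\alpha$ is positive and $\abs{\alpha'-\alpha}\leq 4$, it follows that $w_1>4/h$. So the one-sided derivatives of $f|_{[-1,1]}$ at $s$ are at most
\[
-w_1+4\cdot\frac{1}{2h}<0. \qedhere
\]
\end{proof}

\begin{Lem}\label{lem:generic}
The parameters $\beta_{p,\alpha}$ can be chosen such that, for all $n\geq 1$, the family $\mathcal{S}_n$ is a sweep for which the times $-1,0,1$ are not special.
\end{Lem}

\begin{proof}
The parameters range over an open box in $\RR^{4k}$, with one coordinate for each $\Lambda$-orbit of tips. We remove countably many null sets from this box. First we remove the hyperplanes on which two coordinates agree, so that Lemma~\ref{lem:once} applies.

Fix $n$. By~\eqref{eq:height}, two inequivalent tips $z,z'$ with parameters $\beta,\beta'$ have the same height at time $s$ if and only if
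\begin{equation}\label{eq:align}
\beta'-\beta=F(s).
\end{equation}
Here $F$ is a locally Lipschitz function which depends on $n$ and on the labels $(p,\alpha)$ of the two tips, but not on the parameters.

Let $R$ be the countable set which consists of $0$ and of the slopes of the non-zero vectors in $\cO$. It contains $\pm1$, the slopes of $1$ and $\sqrt5$. For each pair of inequivalent tips and each $s\in R$ we remove the hyperplane~\eqref{eq:align}. After this, two pairs $\{z,z'\}$ and $\{z,z'+\lambda\}$, with $z,z'$ inequivalent and $0\neq\lambda\in\Lambda$, are never aligned at the same time $s$, for this would imply $\theta_s(\lambda)=0$ and so $s\in R$.

Next, consider two pairs of inequivalent tips which determine different unordered pairs of $\Lambda$-orbits. The two linear forms $\beta'-\beta$ in~\eqref{eq:align} are then linearly independent. The parameters for which both equations hold at a common time form the preimage, under a surjective linear map $\RR^{4k}\to\RR^2$, of a locally Lipschitz curve. This is a null set, and we remove it.

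We do this for all $n$ and all choices of tips. The remaining parameters satisfy (S4), and the other conditions hold by Lemmas~\ref{lem:disjoint}, \ref{lem:horizon} and~\ref{lem:once}. The tips on a leaf are inequivalent, as we saw in the proof of Lemma~\ref{lem:finite}. So no time in $R$ is special.
\end{proof}

We fix such parameters. Let $T_n(s)$ and $(Q_n(s),\eta_n(s))$ be the triangulations and weighted quivers of $\mathcal{S}_n$. They belong to a torus with $2k$ punctures. For $s\leq -1$ they do not depend on $n$.

\subsection{The sequences are long}

\begin{Prop}\label{prp:long}
Let $m_n$ be the number of mutations which the sweep $\mathcal{S}_n$ performs between the times $-1$ and $0$. Then $m_n\to\infty$ as $n\to\infty$.
\end{Prop}

\begin{proof}
Consider the time $s=0$, at which $h=1/n$ and $\theta_0=y$. Let $z$ be the highest tip in the cluster of some $p\in P$. It is the upper end of its slit. Let $e$ be the strip above it, so that $z^-(e)=z$. The tip $z^+(e)$ is higher than $z$, so it belongs to the cluster of some $p'\neq p$.

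The left side of $e$ lies on a slit, so by~\eqref{eq:height} the width of $e$ is less than $4/n$. Using~\eqref{eq:height} again, we see that $w=p'-p$ satisfies $\abs{w_2}<8/n$. Now (P1) gives $\abs{w_1}>4n$, and hence
\[
\abs{\eta_e}\geq\abs{w_1}-4>4n-4.
\]
On the other hand, $(Q_n(-1),\eta_n(-1))$ does not depend on $n$. Only finitely many weighted quivers can be reached from it by a bounded number of mutations. So for each bound, $m_n$ exceeds this bound for all large $n$.
\end{proof}

\begin{Lem}\label{lem:persist}
For each $p\in P/\Lambda$, the triangulation $T_n(-1)$ contains an arc $\gamma_p$, independent of $n$, which joins the two punctures of the cluster of $p$ and is not mutated between the times $-1$ and $1$.
\end{Lem}

\begin{proof}
Let $\abs{s}\leq 1$. By~\eqref{eq:height}, both slits of the cluster of $p$ are crossed by all lines of slope $s$ with height in $\theta_s(p)+[-\frac32h,\frac32h]$. The segments of these lines between the two slits lie in the box $p+[-2,2]\times[-4,4]$, which meets no other slit. So they are leaves without tips, and they lie in a single strip. This strip varies continuously with $s$ in the sense that it always contains these leaves, and its width is at least $3/n$. By Proposition~\ref{prp:special} it is never mutated. Let $\gamma_p$ be the corresponding arc at time $-1$.
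\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(a) For $s\ll 0$ the triangulation $T:=T_n(s)$ does not depend on $n$. By Lemma~\ref{lem:generic} and Theorem~\ref{thm:sweep}, each $\mathcal{S}_n$ gives a maximal green sequence of $Q(T)$, of length at least $m_n$. These lengths are unbounded by Proposition~\ref{prp:long}.

(b) The $k$ arcs $\gamma_p$ of $T_n(-1)$ are pairwise disjoint, and each of the $2k$ punctures is an endpoint of exactly one of them. Cut the torus along these arcs. We obtain an unpunctured surface $\bSu_1$ of genus one with $k$ boundary components, each carrying two marked points. The remaining arcs form a triangulation $T_1$ of $\bSu_1$, which does not depend on $n$, and $Q(T_1)$ is the full subquiver of $Q_n(-1)$ on these arcs.

By Lemma~\ref{lem:persist}, the $m_n$ consecutive mutations which $\mathcal{S}_n$ performs between the times $-1$ and $0$ take place at vertices of $Q(T_1)$. So by Lemma~\ref{lem:middle}, $Q(T_1)$ has a maximal green sequence of length at least $m_n$ for each $n$. This settles the case $g=1$.

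Let $g\geq 2$. Since $k\geq 2$, there is a homomorphism $\pi_1(\bSu_1)\to\ZZ/g\ZZ$ which sends two of the boundary loops to $1$ and $-1$, and all other boundary loops to $0$. It defines a connected covering $\bSu_g\to\bSu_1$ of degree $g$. After filling in the boundary components, this becomes a covering of a torus which is totally ramified over two points and unramified elsewhere. By the Riemann--Hurwitz formula, $\bSu_g$ has genus $g$. By Lemma~\ref{lem:cover}, the quiver of the lift of $T_1$ to $\bSu_g$ has maximal green sequences of unbounded length. \qed

\begin{thebibliography}{ABCP10}

\bibitem[ACC+13]{ACCERV13}
M.~Alim, S.~Cecotti, C.~Córdova, S.~Espahbodi, A.~Rastogi, C.~Vafa,
\emph{BPS quivers and spectra of complete $\mathcal{N}=2$ quantum field theories},
Comm. Math. Phys. \textbf{323} (2013).

\bibitem[ABCP10]{ABCP10}
I.~Assem, T.~Brüstle, G.~Charbonneau-Jodoin, P.-G.~Plamondon,
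\emph{Gentle algebras arising from surface triangulations},
Algebra Number Theory \textbf{4} (2010).

\bibitem[BS15]{BS15}
T.~Bridgeland, I.~Smith,
\emph{Quadratic differentials as stability conditions},
Publ. Math. Inst. Hautes Études Sci. \textbf{121} (2015).

\bibitem[BDP14]{BDP14}
T.~Brüstle, G.~Dupont, M.~Pérotin,
\emph{On maximal green sequences},
Int. Math. Res. Not. IMRN (2014).

\bibitem[BHIT17]{BHIT17}
T.~Brüstle, S.~Hermes, K.~Igusa, G.~Todorov,
\emph{Semi-invariant pictures and two conjectures on maximal green sequences},
J. Algebra \textbf{473} (2017).

\bibitem[DKP15]{DKP15}
E.~Dalyan, M.~Korkmaz, M.~Pamuk,
\emph{Arbitrarily long factorizations in mapping class groups},
Int. Math. Res. Not. IMRN (2015).

\bibitem[DK20]{DK20}
L.~Demonet, B.~Keller,
\emph{A survey on maximal green sequences},
in: Representation Theory and Beyond, Contemp. Math. \textbf{758}, Amer. Math. Soc., 2020.

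\bibitem[DWZ10]{DWZ10}
H.~Derksen, J.~Weyman, A.~Zelevinsky,
\emph{Quivers with potentials and their representations II: applications to cluster algebras},
J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[FST08]{FST08}
S.~Fomin, M.~Shapiro, D.~Thurston,
\emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes},
Acta Math. \textbf{201} (2008).

\bibitem[GMN13]{GMN13}
D.~Gaiotto, G.~Moore, A.~Neitzke,
\emph{Wall-crossing, Hitchin systems, and the WKB approximation},
Adv. Math. \textbf{234} (2013).

\bibitem[GMS18]{GMS18}
A.~Garver, T.~McConville, K.~Serhiyenko,
\emph{Minimal length maximal green sequences},
Adv. in Appl. Math. \textbf{96} (2018).

\bibitem[GLW]{GLW}
C.~Geiß, D.~Labardini-Fragoso, J.~Wilson,
\emph{Laminations of punctured surfaces as $\tau$-regular irreducible components},
arXiv:2308.00792.

\bibitem[Ke11]{Ke11}
B.~Keller,
\emph{On cluster theory and quantum dilogarithm identities},
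in: Representations of Algebras and Related Topics, EMS Ser. Congr. Rep., Eur. Math. Soc., 2011.

\bibitem[LF09]{LF09}
D.~Labardini-Fragoso,
\emph{Quivers with potentials associated to triangulated surfaces},
Proc. Lond. Math. Soc. (3) \textbf{98} (2009).

\bibitem[Mi17]{Mi17}
M.~Mills,
\emph{Maximal green sequences for quivers of finite mutation type},
Adv. Math. \textbf{319} (2017).

\bibitem[Mu16]{Mu16}
G.~Muller,
\emph{The existence of a maximal green sequence is not invariant under quiver mutation},
Electron. J. Combin. \textbf{23} (2016).

\end{thebibliography}

\end{document}
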